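\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb C}\newcommand{\bG}{\mathbb G}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
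\newcommand{\fn}{\mathfrak n}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\DCoh}{D^b}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\val}{val}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\medskip}

\title{Two counterexamples to the noncommutative minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halpern-Leistner's noncommutative minimal model program conjectures that paths of stability conditions give canonical semiorthogonal decompositions, and proposes that a truncated quantum differential equation produces the paths. Both statements hold for curves. We show that the conjecture already fails in dimension two: on an unnodal Enriques surface no quasi-convergent path, in any component of the stability manifold, splits off the structure sheaf. In particular, the orthogonal of the structure sheaf has no stability condition. We also show that the proposal fails in every dimension at least three, because the truncated operator can have too many eigenvalues.
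\end{abstract}

\maketitle
\tableofcontents

The noncommutative minimal model program (NMMP) of Halpern-Leistner \cite{HL} aims to obtain canonical semiorthogonal decompositions of $\DCoh(X)$, for a smooth projective variety $X$, from paths in the space $\Stab(X)$ of Bridgeland stability conditions. It makes two main predictions about a contraction $X\to Y$.

The first, \cite[Conj.~II]{HL}, attaches to $X\to Y$ a class of quasi-convergent paths, and hence of decompositions. Its part (D) says that if $X\to Y$ factors through a contraction $g:X\to X'$ with $X'$ smooth and $Rg_*\cO_X=\cO_{X'}$, then one of these decompositions refines $\langle\ker g_*,g^*\DCoh(X')\rangle$.

The second, \cite[Proposal~III]{HL}, says that the central charges along the paths come from a truncation of the quantum differential equation. This equation depends on a number $z$ and on a class $\psi=\omega+iB$, where $\omega$ is small and relatively ample.

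Both predictions are verified for curves in \cite{HL}. Our main result is that, for the first one, this is the largest possible range of dimensions. Recall that an Enriques surface is \emph{unnodal} if it contains no smooth rational curve. A general Enriques surface is unnodal.

\begin{thm}\label{T:enriques}
Let $S$ be an unnodal Enriques surface. There is no quasi-convergent path in $\Stab(S)$ whose semiorthogonal decomposition refines $\langle\cO_S^\perp,\cO_S\rangle$.

Thus \cite[Conj.~II(D)]{HL} fails for $S\to\pt$, and the conjecture holds for all varieties of dimension at most $n$ if and only if $n\le1$.
\end{thm}

A decomposition is \emph{polarizable} if every factor has a stability condition. Every polarizable decomposition comes from a quasi-convergent path \cite{HLJR}, and polarizability is preserved by mutations and by twisting with line bundles. This gives:

\begin{cor}
The category $\cO_S^\perp$ admits no stability condition. No polarizable semiorthogonal decomposition of $\DCoh(S)$ has a factor generated by a line bundle.
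\end{cor}

The second prediction fails for an independent reason.

\begin{thm}\label{T:proposal}
For every $n\ge3$ there are a smooth projective $n$-fold $X$, a smooth contraction $X\to Y$ with rational fibers, and a curve class $f$ with the following property. Suppose $\omega$ is sufficiently small, $e^{-\psi\cdot f}$ is transcendental, and $z$ avoids finitely many real lines (depending on $\psi$). Then no quasi-convergent path satisfies \cite[Proposal~III]{HL}, whichever fundamental solution is used. The same holds for $X\to\pt$.
\end{thm}

The transcendence condition holds for every $\omega$ if $B$ is very general. By Lindemann's theorem it also holds for $B=0$ and every rational $\omega$.

We work over $\bC$. All stability conditions are numerical and satisfy the support property on the numerical Grothendieck group. For our varieties this is the lattice used in \cite{HL}.

\subsection*{The method}

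The category $\cO_S^\perp$ contains the numerically trivial object $K=\Cone(\cO_S\to\omega_S[2])$. A path as in Theorem~\ref{T:enriques} would destabilize $K$ inside $\cO_S^\perp$. The usual tool for studying such filtrations is Mukai's lemma, but this needs a stability condition invariant under the Serre functor, which ours would not be.

Instead, we turn the destabilizing triangle into one rigid object $W$, and filter $W$ using a standard heart in which $\cO_S$ has mass zero. A refinement of Mukai's lemma (Lemma~\ref{L:cut}) shows that the two halves of $K$ differ only in one graded piece, whose class is isotropic. Moduli spaces of isotropic class then let us deform the two halves, after doubling, to a common object. This contradicts the semicontinuity of truncations.

For Theorem~\ref{T:proposal} we use a bundle of rational elliptic surfaces. The truncated operator has four distinct eigenvalues however far out one truncates, whereas monodromy allows at most three semiorthogonal factors.

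\subsection*{What remains of the program}

Theorem~\ref{T:enriques} uses a fiber that is not rationally connected. The deduction of $D$-equivalence in \cite{HL} needs (D) only for birational morphisms, and we do not decide that case. Likewise, Theorem~\ref{T:proposal} says nothing against the untruncated equation. We do not treat nodal Enriques surfaces, and we do not know whether Proposal~III fails for a surface.

\subsection*{Related work}

Paths of the kind predicted by the NMMP have been constructed for projective spaces \cite{Zu}, blowups of surfaces \cite{Ka}, and Grassmannians, quadrics and some cubics \cite{KRZ}. Elagin, Schneider and Shinder \cite{ESS} construct canonical decompositions for all surfaces without using stability conditions. They impose compatibility only for contractions with rational fibers, and leave Enriques surfaces undecomposed. Theorem~\ref{T:enriques} shows that some such restriction is necessary once the decompositions must come from paths.

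For paths in the distinguished component $\Stab^\dagger(S)$, Theorem~\ref{T:enriques} is easy, because that component is fixed pointwise by $\otimes\,\omega_S$; see \cite{MMS} and \cite[\S6]{RV}. The difficulty lies in other possible components, and stability manifolds can be disconnected \cite{No}. The object $K$ is of the kind studied by Li, Nuer, Stellari and Zhao \cite{LNSZ}. For $t$-structures on components of $\DCoh(S)$ see \cite{KLP}. Haiden and Wu \cite{HW} gave an earlier smooth and proper category with Grothendieck group of positive rank and no stability condition.

Lemma~\ref{L:cut} builds on Mukai's lemma \cite{Mu}, in the form used in \cite{HMS}. Stability with massless objects is developed in \cite{BPPW}, and isotropic walls on Enriques surfaces are analyzed in \cite{NY}.

\section{Paths and families}

\subsection{Quasi-convergent paths}\label{S:paths}

We lift paths from $\Stab(X)/\bG_a$ to $\Stab(X)$, and use the following facts from \cite[\S2]{HLJR}. They apply in particular to the paths in the Key Lemma of \cite{HL}.

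A nonzero object $E$ is \emph{limit semistable} for a path $\sigma_t$ if $\phi_t^+(E)-\phi_t^-(E)\to0$ as $t\to\infty$. Such an object has nonzero numerical class. If $\sigma_t$ is quasi-convergent, every object has a unique \emph{limit HN filtration}. Its factors $G_1,\dots,G_n$ are limit semistable, and $\liminf(\phi_t^-(G_i)-\phi_t^+(G_{i+1}))>0$.

Call two limit semistable objects equivalent if their phase difference stays bounded. For each class, take the objects whose limit HN factors all lie in that class. These subcategories form the semiorthogonal decomposition of the path. It is finite because $\DCoh(X)$ has a classical generator.

\subsection{Families over a curve}

A \emph{curve} of parameters is always smooth and connected. A \emph{family} over a curve $C$ is an object $\cE\in\DCoh(X\times C)$, with derived fibers $\cE_t$. Any two points of an irreducible variety lie in the image of a curve. By Tsen's theorem, a map from a curve to a moduli space of stable objects comes from a family.

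The next lemma is a variant of the open heart property of Abramovich and Polishchuk \cite{AP}.

\begin{lem}\label{L:open}
Fix a bounded $t$-structure on $\DCoh(X)$ with noetherian heart. If one fiber of a family over a curve lies in $D^{[a,b]}$, then all but finitely many do.
\end{lem}

\begin{proof}
By \cite[Thm.~2.6.1]{AP} and \cite[Thm.~3.3.6]{Po}, there is a bounded $t$-structure on $\DCoh(X\times C)$ with noetherian heart, compatible with restriction to open subsets of $C$, for which pushforward from each fiber is $t$-exact. Let $H^i$ be the cohomology objects of $\cE$. After shrinking $C$, let $x$ be an equation of a point $t$. There are exact sequences
\[
0\to H^i/xH^i\to i_{t*}H^i(\cE_t)\to\ker(x|H^{i+1})\to0 .
\]
If $H^i(\cE_t)=0$, then $x$ is surjective on the noetherian object $H^i$, hence invertible, so $H^i$ vanishes near $t$. We may therefore assume $H^i=0$ for $i\notin[a,b]$. A fiber $\cE_s$ then lies in $D^{[a,b]}$ unless $H^a$ has torsion at $s$. The torsion subobjects at different points form a direct sum in $H^a$, so only finitely many are nonzero.
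\end{proof}

We say that $E$ \emph{has a filtration} $(A,F,B)$ if there are exact triangles $A\to E'\to F$ and $E'\to E\to B$.

\begin{lem}\label{L:interpolate}
Suppose $\Ext^{\ge2}(B,A)=0$. Let $\cF$ be a family over a curve, and let $t_1,\dots,t_n$ be distinct points at which the fiber $F$ satisfies
\begin{equation}\label{E:unobstructed}
\Ext^{\ge2}(B,F)=\Ext^{\ge2}(F,A)=0 .
\end{equation}
Let $E_i$ have a filtration $(A,\cF_{t_i},B)$. Then on a neighborhood of the $t_i$ all fibers of $\cF$ satisfy \eqref{E:unobstructed}, and there is a family $\cE$ with $\cE_{t_i}\cong E_i$ such that every $\cE_t$ has a filtration $(A,\cF_t,B)$.
\end{lem}

\begin{proof}
By semicontinuity we may assume that $C$ is affine and \eqref{E:unobstructed} holds everywhere. The perfect complex $\RHom(\cF,A\boxtimes\cO_C)$ of $\cO(C)$-modules then lies in degrees $\le1$, so its $H^1$ surjects onto $\bigoplus_i\Ext^1(\cF_{t_i},A)$. Hence the given extensions of $\cF_{t_i}$ by $A$ are fibers of one extension $\cE'$. Since $\Ext^{\ge2}(B,\cE'_t)=0$, we can repeat the argument with $B$.
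\end{proof}

\section{Enriques surfaces}

Let $S$ be an unnodal Enriques surface, and let $\varpi:\tS\to S$ be its K3 cover, with involution $\iota$. Put $\tau=(-)\otimes\omega_S$. Then $\tau^2\cong\mathrm{id}$, and Serre duality reads
\[
\Ext^n(E,F)^\vee\cong\Ext^{2-n}(F,\tau E).
\]
The Euler form $\chi$ is symmetric, and $\tau$ acts trivially on numerical classes.

Put $N=\cO_S[1]$ and $N'=\tau N$. Let $\cN$ be the triangulated category they generate. Its left and right orthogonals agree. Define
\[
c(E)=\chi(N,E),\qquad \bar\chi(E)=\chi(E,E)-c(E)^2=-c_1(E)^2-\ch_2(E)^2 .
\]
The quadratic form $\bar\chi$ depends only on the class of $E$ modulo $[N]$.

\subsection{Reduction to a rigid object}

Let $K\in\cO_S^\perp$ be the cone of a nonzero map $\cO_S\to\omega_S[2]$. It is numerically trivial.

\begin{prop}\label{P:main}
Fix a bounded $t$-structure on $\DCoh(S)$ with noetherian heart, and put $\cU=D^{\le0}$ and $\cV=D^{\ge2}$. Let $K_+\to K\to K_-[1]$ be the triangle with $K_+\in\cU$ and $K_-\in\cV$. If $K_+\in\cO_S^\perp$, then $K_+$ is numerically trivial.
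\end{prop}

We deduce the theorem first. The proof of the proposition takes the rest of the section.

\begin{proof}[Proof of Theorem~\ref{T:enriques}]
Suppose such a path exists. Then the limit HN factors of $K$ lie in $\cO_S^\perp$. Let $K_+\to K$ be the first one, with cone $K_-[1]$. The class of $K_+$ is nonzero, and $\phi_t^-(K_+)>\phi_t^+(K_-[1])$ for $t\gg0$. Rotate one such $\sigma_t$ so that $0$ lies strictly between these two phases, and then perturb it to have rational central charge. Its heart is now noetherian \cite[Prop.~5.0.1]{AP}, contradicting Proposition~\ref{P:main}.
\end{proof}

From now on assume, for a contradiction, that $K_\pm\in\cO_S^\perp$ have nonzero numerical class. Let $W$ be the fiber of the composition $\omega_S[2]\to K\to K_-[1]$. The octahedral axiom gives triangles
\begin{equation}\label{E:W}
N[-1]\xrightarrow{\xi}W\to K_+,\qquad K_-\to W\xrightarrow{\eta}N'[1],\qquad\eta\xi\ne0 .
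\end{equation}

\begin{lem}\label{L:W}
We have $\End(W)=\bC$, $\Ext^1(W,W)=0$, $\Ext^*(N,W)=\bC\xi$, and $W\notin\cN$.
\end{lem}

\begin{proof}
Both $\Ext^*(N,K_\pm)$ and $\Ext^*(K_\pm,N')$ vanish. The first triangle therefore gives $\Ext^*(N,W)=\bC\xi$ and $\Ext^*(W,N')=\bC\eta$. It also gives $\Ext^n(W,K_-)=\Ext^n(K_+,K_-)$, which is zero for $n\le1$. Applying $\Hom(W,-)$ to the second triangle now proves the first two claims. If $W\in\cN$, then $[K_+]$ is a multiple of $[N]$ orthogonal to $[N]$, hence zero.
\end{proof}

\begin{ex}
Vanishing of morphisms alone gives no contradiction. Let $f$ and $f'$ be the half-fibers of an elliptic pencil, and take $W=\cO_S(f)$ in \eqref{E:W}. Then $K_+=\cO_f(f)$ and $\Ext^*(K_+,K_-)=0$. Here $K_+$ deforms to general line bundles of degree zero on $f$, and $K_-$ to ones on $f'$. Only after doubling do both deform to sheaves on a general fiber. The proof below is modeled on this example.
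\end{ex}

The hypothesis that $S$ is unnodal enters only through the following known fact; compare \cite{MMS}.

\begin{lem}\label{L:unnodal}
Let $L$ lie in a $\tau$-invariant heart, and suppose that every nonzero map from $L$ to $L$ or $\tau L$ is invertible. Then $\chi(L,L)\le1$. If equality holds, then $L\not\cong\tau L$.
\end{lem}

\begin{proof}
We have $\chi(L,L)=1-\ext^1(L,L)+\hom(L,\tau L)$, so we may assume $L\cong\tau L$. Then $L\cong\varpi_*\tilde L$ for some $\tilde L$ \cite{BrM}, and $\chi(L,L)\equiv\rk L\equiv0\pmod2$. It remains to exclude $\Ext^1(L,L)=0$.

In that case $\Ext^*(L,L)=\Ext^*(\tilde L\oplus\iota^*\tilde L,\tilde L)$ is two-dimensional, so $\tilde L$ is spherical and orthogonal to $\iota^*\tilde L$. Thus $D=c_1(\tilde L)$ satisfies $(D-\iota^*D)^2=-4$, and $C=\varpi_*D$ satisfies $C^2=2D^2+2\equiv2\pmod4$. Twisting $L$ by a line bundle changes $C$ by an arbitrary element of $2\Num(S)$.

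In $\Num(S)=U\oplus E_8(-1)$, every class of square $2$ modulo $4$ is congruent modulo $2$ to a class of square $-2$. (If one $U$-coordinate is odd, make it $1$ and adjust the other. Otherwise use the $120$ pairs of roots of $E_8$.) So we may assume $C^2=D^2=-2$. Then one of $\pm D$ is effective, and so is its pushforward $\pm C$. Hence $S$ contains a curve of negative square, which is smooth and rational. This is a contradiction.
\end{proof}

\subsection{A heart in which the structure sheaf is massless}\label{S:heart}

Choose a real ample class $\alpha_0$ that is orthogonal to no nonzero element of $\Num(S)$. Filter the cohomology sheaves of $W$, modulo torsion, by their HN and Jordan--H\"older filtrations for $\mu_{\alpha_0}$. Slope stability is open in the polarization \cite{GKP}. So for a rational class $\alpha$ near $\alpha_0$, all factors are $\mu_\alpha$-stable, their slopes keep their signs, and those of slope zero have numerically trivial $c_1$.

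Let $\cH$ be the tilt of $\mathrm{Coh}(S)$ generated by torsion sheaves, semistable sheaves with $\mu_\alpha>0$, and shifts $[1]$ of semistable sheaves with $\mu_\alpha\le0$. It is $\tau$-invariant, hence of homological dimension two, and it is noetherian \cite[\S6]{MS}. From now on $H^j$ denotes cohomology with respect to $\cH$. Let $\cN_0\subset\cH$ consist of the objects $N^a\oplus N'^b$. It is closed under extensions.

Choose a real class $\beta\in\alpha^\perp$ with $-\beta^2<1/4$, such that $\beta\cdot D\notin\bQ$ for all nonzero rational $D\in\alpha^\perp$. For $\epsilon\ge0$ put
\[
Z_\epsilon=-\ch_2+\beta\cdot c_1+\epsilon\rk+i\,\alpha\cdot c_1 .
\]
Recall from \cite{MMS} that points $\sigma\in\Stab^\dagger(S)$ are induced by $\iota$-invariant points $\tilde\sigma\in\Stab^\dagger(\tS)$, and that $\varpi^*$, $\varpi_*$ and $\tau$ preserve semistability and phases.

\begin{lem}\label{L:heart}
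For $\epsilon>0$, the pair $\sigma_\epsilon=(Z_\epsilon,\cH)$ lies in $\Stab^\dagger(S)$. The function $Z_0$ vanishes on an object of $\cH$ exactly when the object lies in $\cN_0$. The form $\chi$ is positive definite on $\ker Z_0$.
\end{lem}

\begin{proof}
Consider a class on $\tS$ with rank $r>0$, Mukai square $\ge-2$, and $\varpi^*\alpha\cdot c_1=0$. Put $n=(-c_1^2)^{1/2}$, so $n=0$ or $n\ge\sqrt2$. Then
\[
-\ch_2\ \ge\ \frac{n^2+2r^2-2}{2r}\ \ge\ \frac n{\sqrt2}\ \ge\ |\varpi^*\beta\cdot c_1| ,
\]
and equality throughout occurs only for the class of $\cO_{\tS}$.

Define $s>0$ by $s^2\alpha^2=1+\beta^2+2\epsilon$. Bridgeland's central charge for $\varpi^*(\beta+is\alpha)$ takes $\varpi^*E$ to $2(\Re Z_\epsilon(E)+is\,\Im Z_\epsilon(E))$. For $\epsilon>0$ it is positive on all the classes just considered. So it defines a stability condition on the tilted heart \cite[\S\S6, 11]{Br}, which induces $\sigma_\epsilon$ up to rescaling the imaginary part. For $\epsilon=0$ it still spans a positive plane for the Mukai pairing $-\chi$, which gives the last claim.

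An object of $\cH$ with $\Im Z_0=0$ is an extension of a sheaf of finite length by $V[1]$, with $V$ semistable of slope zero. Apply the inequality to the stable factors of $\varpi^*V$. It shows that $Z_0$ vanishes only if the finite length sheaf is zero and $\varpi^*V$ is trivial. In that case $V$ is a sum of copies of $\cO_S$ and $\omega_S$.
\end{proof}

In particular, $N$ and $N'$ are simple in $\cH$, and $Z_0$ is a stability function on $\cH/\cN_0$. It has HN filtrations, because this category is noetherian and $\Im Z_0$ is discrete \cite[\S4]{MS}. The word \emph{slope} now refers to $-\Re Z_0/\Im Z_0\in(-\infty,\infty]$ on $\cH/\cN_0$.

Let $\cH_\nu\subset\cH$ consist of the objects whose image is zero or semistable of slope $\nu$. It is abelian, closed under extensions, and $\tau$-invariant. For $\nu<\infty$ it has finite length, since $\Im Z_0$ is discrete and every object has a largest subobject and a largest quotient in $\cN_0$. Our choices of $\beta$ and $\alpha$ ensure:
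\begin{enumerate}
\item[(a)] For $\nu<\infty$, the classes of all objects of $\cH_\nu$ are proportional modulo $[N]$.
\item[(b)] An HN factor of $H^j(W)$ of slope $\infty$ has $c_1\equiv0$, and therefore $\bar\chi<0$.
\end{enumerate}
For (b), note that the sheaf $V$ in the proof above is then a subsheaf of slope zero of the slope zero HN factor of a cohomology sheaf of $W$.

For $G\in\cH$, let $G_{\ge\nu}$ be the largest subobject whose HN slopes are $\ge\nu$. Let $G_{>\nu}$ be the smallest subobject such that the HN slopes of the quotient are $\le\nu$. Then $G/G_{\ge\nu}$ has no nonzero subobject in $\cN_0$, $G_{>\nu}$ has no nonzero quotient in $\cN_0$, and $G_{\ge\nu}/G_{>\nu}\in\cH_\nu$. Each of $G_{\ge\nu}$ and $G_{>\nu}$ is the torsion part for a $\tau$-invariant torsion pair.

Finally, we use the twist along the exceptional cycle $(N,N')$,
\[
TE=\Cone\big(\RHom(N,E)\otimes N\oplus\RHom(N',E)\otimes N'\to E\big).
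\]
It is an autoequivalence \cite[\S4]{BPP}, and $T\varpi_*\cong\varpi_*T_{\cO_{\tS}}$, where $T_{\cO_{\tS}}$ is the spherical twist. The defining triangle, and the dual one for $T^{-1}$, give:
\begin{enumerate}
\item[(c)] $TN=N'[-1]$, $TN'=N[-1]$, and $T$ fixes the objects of $\cN^\perp$. Also $c(TE)=-c(E)$, and $H^j(TE)\cong H^j(E)$ in $\cH/\cN_0$.
\item[(d)] For $E\in\cH$, the object $T^{-1}E$ lies in degrees $-1$ and $0$. It lies in $\cH$ if $\Hom(\cN_0,E)=0$. Similarly, $TE\in\cH$ if $\Hom(E,\cN_0)=0$.
\end{enumerate}

\subsection{A refinement of Mukai's lemma}

For an object $E$, put $h(E)=\Ext^*(N,E)\oplus\Ext^*(N',E)$. This space is graded by degree and by \emph{type}, $N$ or $N'$. A linear map between such spaces is \emph{odd} if it preserves degrees and exchanges types. Let $\langle V,V'\rangle$ be the dimension of the space of odd maps $V\to V'$, and put
\[
|V|=\tfrac12\langle V,V\rangle=\sum_n\dim V^n_N\cdot\dim V^n_{N'} .
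\]
Thus $|V\oplus V'|=|V|+|V'|+\langle V,V'\rangle$. A morphism $E\to\tau E$ induces an odd endomorphism of $h(E)$. Let $\fg(E)$ be the space of endomorphisms obtained in this way.

\begin{defn}
For a space $\fa$ of odd endomorphisms of $h(E)$, put
\[
q(E,\fa)=\ext^1(E,E)+|h(E)|-\dim\fa,\qquad q(E)=q(E,\fg(E)).
\]
A \emph{cut} is a truncation triangle $A\to E\to B$ for a $\tau$-invariant bounded $t$-structure whose heart contains a shift of $N$ as a simple object.
\end{defn}

Truncations for $\cH$ are cuts. So are truncations for its tilts at the torsion pairs $G_{\ge\nu}$ and $G_{>\nu}$. Indeed, take a short exact sequence in the tilted heart whose middle term is a shift of $N$. Its long exact sequence identifies a torsion object with a torsion-free one modulo $\cN_0$, so all its terms lie in $\cN_0$. Since $\cN_0$ lies on one side of the torsion pair, the short exact sequence is trivial.

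\begin{lem}\label{L:cut}
Let $A\to E\to B$ be a cut, with connecting map $\partial:h(B)\to h(A)$. Put $V'=\coker\partial\subset h(E)$ and $V''=\ker\partial=h(E)/V'$. Let $\fn$ be the space of odd maps $V''\to V'$, regarded as endomorphisms of $h(E)$. Then:
\begin{enumerate}
\item $\ext^1(A,A)+\ext^1(B,B)\le\ext^1(E,E)$.
\item If $\fa\supset\fg(A)$ and $\fk=\{(x,y)\in\fa\oplus\fg(B): x\partial=\partial y\}$, then
\[
q(A,\fa)+q(B)\le\ext^1(E,E)+|V'|+|V''|-\dim\fk .
\]
\item $q(A)+q(B)\le q(E,\fg(E)+\fn)\le q(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
After shifting, $N$ and $N'$ are simple in the heart of the cut, $A$ lies in degrees $\le-1$, and $B$ lies in degrees $\ge0$. Consider the spectral sequence for $\Ext^*(E,\tau E)$ with the three columns
\[
\Ext^*(A,\tau B),\qquad\Ext^*(A,\tau A)\oplus\Ext^*(B,\tau B),\qquad\Ext^*(B,\tau A).
\]
The first vanishes in degrees $\le0$, and by Serre duality the last vanishes in degrees $\ge2$. Also $\ext^1(G,\tau G)=\ext^1(G,G)$ for every $G$. Hence
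\begin{equation}\label{E:mukai}
\ext^1(E,E)\ge\ext^1(A,A)+\ext^1(B,B)+\dim\coker d,
\end{equation}
where $d:\Hom(A,\tau A)\oplus\Hom(B,\tau B)\to\Ext^1(B,\tau A)$ is the commutator with the class of the triangle. This proves (1).

The space $h(B)$ lies in degrees $\ge0$, and $h(A)$ lies in degrees $\le1$. So $\partial$ is a map $h^0(B)\to h^1(A)$. Let $\fm$ be the space of type-exchanging maps $h^0(B)\to h^1(A)$. The natural map $\Ext^1(B,\tau A)\to\fm$ is Serre dual to the composition map
\[
\bigoplus_{M\in\{N,N'\}}\Hom(A^{-1},M)\otimes\Hom(M,B^0)\to\Hom(A^{-1},B^0)=\Ext^1(A,B),
\]
where $A^{-1}$ and $B^0$ are cohomology objects in the heart of the cut. This map is injective, because $N$ and $N'$ are non-isomorphic simple objects. So $\Ext^1(B,\tau A)\to\fm$ is surjective.

It follows that $\coker d$ surjects onto the cokernel of the map $\fa\oplus\fg(B)\to\fm$, $(x,y)\mapsto x\partial-\partial y$. That cokernel has dimension $\dim\fm-\dim\fa-\dim\fg(B)+\dim\fk$. Let $I$ be the image of $\partial$. Ignoring degrees, $h^0(B)\cong(V'')^0\oplus I$ and $h^1(A)\cong I\oplus(V')^1$. Therefore
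\begin{align*}
\dim\fm&\ge\langle(V'')^0,I\rangle+\langle I,I\rangle+\langle I,(V')^1\rangle\\
&=|h(B)|-|V''|+|h(A)|-|V'| .
\end{align*}
Substituting into \eqref{E:mukai} gives (2).

For (3), take $\fa=\fg(A)$. Every map $E\to\tau E$ respects the truncation triangle. So each element of $\fg(E)$ preserves $V'$, and its action on $V'\oplus V''$ is induced by an element of $\fk$. Thus $\dim(\fg(E)+\fn)\le\dim\fk+\langle V'',V'\rangle$, and (3) follows from (2).
\end{proof}

\begin{lem}\label{L:piece}
Let $F\in\cH$, and put $a_n=\ext^n(N,F)$ and $b_n=\ext^n(N',F)$.
\begin{enumerate}
\item If $F\notin\cN_0$, then $q(F)\ge1-\bar\chi(F)+a_1(b_0+b_2)+b_1(a_0+a_2)$.
\item If $F\in\cN_0$, or if $F\in\cH_\nu$ with $\nu<\infty$ and $\bar\chi(F)>0$, then $q(F)\ge0$ and $a_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\ext^1(F,F)=\hom(F,F)+\hom(F,\tau F)-\bar\chi(F)-c(F)^2$ and $\dim\fg(F)\le\hom(F,\tau F)$. The endomorphisms of $F$ that factor through $\cN_0$ form a space of dimension $a_0b_2+a_2b_0$, which does not contain the identity. So
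\[
q(F)\ge1+a_0b_2+a_2b_0-\bar\chi(F)-c(F)^2+\textstyle\sum_na_nb_n .
\]
Now expand $c(F)^2=(a_0-a_1+a_2)(b_0-b_1+b_2)$.

(2) Let $L\ne N,N'$ be a simple factor of $F$ in $\cH_\nu$. By (a) we have $\bar\chi(L)>0$, so Lemma~\ref{L:unnodal} forces $c(L)=0$. There are no maps between $L$ and $\cN_0$, so $L\in\cN^\perp$. Hence $F$ is the direct sum of some $N^a\oplus N'^b$ and an object of $\cN^\perp$. Then $a_1=0$ and $\dim\fg(F)\le2ab=|h(F)|$.
\end{proof}

\subsection{The structure of the rigid object}

The autoequivalence $\Theta=\tau T[1]$ fixes $N$ and $N'$. We may apply any power of it to \eqref{E:W} and to the $t$-structure of Proposition~\ref{P:main}. By (c), this preserves (b).

\begin{lem}\label{L:level}
After applying a power of $\Theta$, the map $\xi$ factors through the $\cH$-truncation $W^{\le0}$ but not through $W^{\le-1}$.
\end{lem}

\begin{proof}
Write $W_k$, $\xi_k$, $\eta_k$ for the images under $\Theta^k$. The map $\xi_k$ factors through $W_k^{\le0}$ if and only if $H^1(\xi_k)=0$. By Serre duality, it factors through $W_k^{\le-1}$ if and only if $H^{-1}(\eta_k)\ne0$.

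We claim that $H^1(\xi_k)=0$ for $k\gg0$. Write $H^j=H^j(W_k)$, with Postnikov classes $\delta_j\in\Ext^2(H^j,H^{j-1})$. Since $\cH$ has homological dimension two, the spectral sequence for $\End(W_k)$ has only the differential $d_2$. So any endomorphisms of the $H^j$ that commute with the $\delta_j$ come from $\End(W_k)=\bC$.

For $k\gg0$, (c) gives $H^j\in\cN_0$ for all $j\ge0$. On the semisimple category $\cN_0$ we have $\Ext^2(G,G')\cong\Hom(G,\tau G')$. So $\cdots\to H^2\to H^1\to H^0$ amounts to two chains of linear maps, and it is a direct sum of interval representations. If $H^1(\xi_k)\ne0$, then $\delta_1$ has a kernel, and some interval ends at $H^1$. The projection onto that interval, extended by zero in degrees $\le0$, commutes with all $\delta_j$. It is thus the identity, and $W_k\in\cN$. This contradicts Lemma~\ref{L:W} and proves the claim.

The dual argument, with an interval starting at $H^{-1}$, shows that $H^{-1}(\eta_k)=0$ for $k\ll0$.

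By (d), if $\xi_k$ factors through $W_k^{\le-1}$, then $\xi_{k-1}$ factors through $W_{k-1}^{\le0}$. Start from $k\gg0$ and decrease $k$ until $\xi_k$ does not factor through $W_k^{\le-1}$.
\end{proof}

Let $G=H^0(W)$. Then $\xi$ induces a nonzero class in $\Ext^1(N,G)$, so $G\notin\cN_0$. Let $\nu$ be the largest HN slope of $G$ for which $\xi$ factors through the preimage $E$ of $G_{\ge\nu}$ in $W^{\le0}$. Let $A$ be the preimage of $G_{>\nu}$. We obtain two cuts
\begin{equation}\label{E:cuts}
A\to E\to F,\qquad E\to W\to B,\qquad F=G_{\ge\nu}/G_{>\nu}\in\cH_\nu ,
\end{equation}
and $\xi$ does not factor through $A$. Serre duality gives
\begin{equation}\label{E:vanish}
\Ext^{\ge2}(B,A)=\Ext^{\ge2}(B,\cH_\nu)=\Ext^{\ge2}(\cH_\nu,A)=0 .
\end{equation}

\begin{prop}\label{P:middle}
We have $\nu<\infty$, $\bar\chi(F)=0$, $\End(F)=\bC$ and $\Hom(F,\tau F)=0$. The space $\Ext^*(N,F)$ is one-dimensional and spanned by the image of $\xi$.
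\end{prop}

\begin{proof}
Since $\Hom(N,B)=0$, the space $\Ext^1(N,E)$ is spanned by $\xi$. It surjects onto $\Ext^1(N,F)$ by \eqref{E:vanish}, and $\xi$ has nonzero image. So $a_1=1$ in the notation of Lemma~\ref{L:piece}. By Lemma~\ref{L:piece}(2) and (b), $\bar\chi(F)\le0$.

Repeated cuts break $A$ and $B$ into shifts of objects of $\cN_0$ and of lifts of HN factors of the $H^j(W)$. Each of these has $q\ge0$ by Lemma~\ref{L:piece} and (b). So $q(A),q(B)\ge0$ by Lemma~\ref{L:cut}(3).

Let $U\subset h(E)$ be the image of $h(A)$, let $\fn$ be the space of odd maps $h(E)/U\to U$, and put $\fa=\fg(E)+\fn$. Lemma~\ref{L:cut}(3) for the first cut in \eqref{E:cuts} gives $q(F)\le q(E,\fa)$.

Now apply Lemma~\ref{L:cut}(2) to the second cut and this $\fa$. Let $V_A$, $V_F$, $V_B$ be the graded pieces of the filtration of $h(W)$ by the images of $h(A)$ and $h(E)$. The space $\fk$ contains $(x,0)$ for every $x\in\fn$ that kills the image of $\partial$. These $x$ are the odd maps $V_F\to U$, and $V_A$ is a quotient of $U$. So $\dim\fk\ge\langle V_F,V_A\rangle$. Since $\Ext^1(W,W)=0$, we get
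\[
q(F)\le|V_A|+|V_F|+|V_B| .
\]
The part of $h(W)$ of type $N$ is the line $\bC\xi$, which appears in $V_F$ in degree one. Also $V_F$ is a subquotient of $h(F)$. So the right side is at most $b_1$, and Lemma~\ref{L:piece}(1) gives
\[
b_1\ge1-\bar\chi(F)+b_0+b_2+b_1(a_0+a_2).
\]

This forces $a_0=a_2=0$. Then $c(F)=-1$, so $b_1=1+b_0+b_2$, and hence $\bar\chi(F)=0$. By (b), $\nu<\infty$. Finally, $\Ext^1(F,F)=0$ by Lemma~\ref{L:cut}(1), so $\hom(F,F)+\hom(F,\tau F)=\chi(F,F)=1$.
\end{proof}

\begin{lem}\label{L:cases}
There is a simple object $L\not\cong\tau L$ of $\cH_\nu$ with $c(L)=-1$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $F=L$;
\item[(ii)] there is an exact sequence $0\to L\oplus\tau L\to F\to N\to0$;
\item[(iii)] there is an exact sequence $0\to N'\to F\to L\oplus\tau L\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (a) and $\bar\chi(F)=0$, we have $\chi(G,G')=c(G)c(G')$ for all $G,G'\in\cH_\nu$. By Lemma~\ref{L:unnodal}, a simple object $L\ne N,N'$ has $c(L)=-\ext^1(N,L)\in\{0,-1\}$.

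If $c(L)=0$, then $L$ has no extensions with simple objects other than $L$ and $\tau L$. So it is not a factor of $F$, which is indecomposable with $c(F)\ne0$. Two simple objects with $c=-1$ have $\chi=1$, so they agree up to $\tau$. Thus the factors of $F$ are among $N,N',L,\tau L$ for a single $L$, and $L\not\cong\tau L$ by Lemma~\ref{L:unnodal}.

The object $F$ cannot have both a nonzero subobject and a nonzero quotient in $\cN_0$, since these would give a nonzero non-invertible map to $F$ or $\tau F$. Suppose it has no such quotient. The other case is dual, and leads to (i) or (ii).

The largest subobject of $F$ in $\cN_0$ is $N'^b$ for some $b$. Let $M=F/N'^b$. Then $c(M)=-1-b$ and $\ext^1(M,N')=1+b$, and $F$ corresponds to a hyperplane in $\Ext^1(M,N')$. An endomorphism of $M$ preserving this hyperplane lifts to $F$, so it is a scalar. Hence $\dim\End(M)\le1+b$.

Let $s,s'$ be the multiplicities of $L,\tau L$ in the socle of $M$, and $t,t'$ those in its cosocle. Then $s+s'>0$ and $t+t'>0$. From $\chi(L,M)=\chi(\tau L,M)=1+b$ we get
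\[
s+t'\ge1+b,\qquad s'+t\ge1+b .
\]
It follows that $st+s't'\ge1+b$. This is clear if all four numbers are positive. If $s'=0$, then $s\ge1$ and $t\ge1+b$, and the other cases are symmetric.

Now $st+s't'$ is the dimension of the space of endomorphisms of $M$ with semisimple image. So this space contains the identity, and $M=L^s\oplus(\tau L)^{s'}$ with $s^2+s'^2\le1+b=s+s'$. Thus $s,s'\le1$, which gives (i) or (iii).
\end{proof}

\subsection{Objects of isotropic class}\label{S:isotropic}

Consider the two projections onto $\cO_S^\perp$,
\begin{align*}
\Pi_+G&=\Cone(\RHom(N,G)\otimes N\to G),\\
\Pi_-G&=\Cone(G\to\RHom(G,N')^\vee\otimes N')[-1].
\end{align*}
They are Fourier--Mukai functors fixing the objects of $\cN^\perp$, and $\Pi_+N=\Pi_-N'=0$. By Proposition~\ref{P:middle}, $F_+=\Pi_+F$ is an extension of $N$ by $F$, and $F_-=\Pi_-F$ is an extension of $F$ by $N'$. Both lie in $\cH_\nu$.

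\begin{lem}\label{L:filtration}
The object $K_\pm$ has a filtration $(A,F_\pm,B)$.
\end{lem}

\begin{proof}
The map $\xi$ factors through $E$ and induces a generator of $\Ext^1(N,F)$. The octahedral axiom gives the claim for $K_+$.

The map $\Ext^1(N,A)\to\Ext^1(N,W)$ is zero, so $\eta|_A=0$ by Serre duality. Hence $\eta$ factors through $\Cone(A\to W)$. The resulting map is nonzero on $F$, because $\eta\xi\ne0$. This gives the claim for $K_-$.
\end{proof}

Let $P\in\cH_\nu$ be nonzero with $c(P)=0$. We call $P$ \emph{negative}, respectively \emph{positive}, if all its proper nonzero subobjects in $\cH_\nu$ have $c<0$, respectively $c>0$.

\begin{lem}\label{L:stable}
If $P$ is negative, then it is $\sigma_\epsilon$-stable for all small $\epsilon>0$. If $P$ is positive, then $TP$ is negative.
\end{lem}

\begin{proof}
Let $P$ be negative. Suppose that for a sequence $\epsilon\to0$ it has a proper $\sigma_\epsilon$-stable subobject $P_\epsilon$ in $\cH$ whose phase is at least that of $P$. As $\Hom(\cN_0,P)=0$, we have $0<\Im Z_0(P_\epsilon)\le\Im Z_0(P)$. The $Z_0$-slope of $P_\epsilon$ is at most $\nu$, and its $Z_\epsilon$-slope is at least $\nu-O(\epsilon)$. Hence
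\[
|Z_0(P_\epsilon)|\le O(1)+\epsilon\,|\rk P_\epsilon| .
\]
Since $\chi(P_\epsilon,P_\epsilon)\le1$ and $\chi$ is positive definite on $\ker Z_0$, we also have $\|[P_\epsilon]\|=O(1+|Z_0(P_\epsilon)|)$. So the classes $[P_\epsilon]$ are bounded, and we may assume they are constant.

Letting $\epsilon\to0$ shows that $P_\epsilon\in\cH_\nu$. By (a), $[P_\epsilon]=j[P]+c(P_\epsilon)[N]$ with $j>0$. But $c(P_\epsilon)<0$ and $Z_\epsilon(N)=-\epsilon$, so $P_\epsilon$ has smaller phase than $P$. This is a contradiction.

If $P$ is positive, then $\Hom(P,\cN_0)=0$, so $TP\in\cH_\nu$ by (c) and (d). Suppose $P'\subset TP$ is proper and nonzero with $c(P')\ge0$. Enlarge $P'$ by the largest subobject of $TP/P'$ in $\cN_0$. Any actual enlargement increases $c(P')$, so $P'$ stays proper. By (d), $T^{-1}P'$ is now a proper nonzero subobject of $P$ with $c\le0$, which is impossible.
\end{proof}

Put $u=[L]+[N]$, so that $\chi(u,u)=c(u)=0$. The objects $\Pi_+L$ and $\Pi_+\tau L$ are non-split extensions of $N$ by $L$ and $\tau L$, so they are negative. Similarly, $\Pi_-L$ and $\Pi_-\tau L$ are positive. All four have class $u$, and none is isomorphic to its twist by $\tau$.

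In case (ii) of Lemma~\ref{L:cases}, the extension class of $F$ lies in $\Ext^1(N,L\oplus\tau L)=\Ext^1(\varpi^*N,\varpi^*L)$. It defines an object $Q$ on $\tS$ of class $\varpi^*u$. Then $\varpi_*Q$ is an extension of $N\oplus N'$ by $L\oplus\tau L$, and it contains $F$ with quotient $N'$. All four components of its extension class are nonzero, because $F$ is indecomposable. So a subobject either lies in $L\oplus\tau L$ or contains it, and $\varpi_*Q$ is negative. In case (iii), the dual construction gives a positive object $\varpi_*Q$ with $\varpi_*Q/N=F$. In summary:
\begin{equation}\label{E:table}
\begin{array}{c|c|c}
 &F_+&F_-\\ \hline
\text{(i)}&\Pi_+L&\Pi_-L\\
\text{(ii)}&\Pi_+L\oplus\Pi_+\tau L&\Pi_-(\varpi_*Q)\\
\text{(iii)}&\Pi_+(\varpi_*Q)&\Pi_-L\oplus\Pi_-\tau L
\end{array}
\end{equation}

By Lemma~\ref{L:stable} and openness of stability, we can fix $\sigma\in\Stab^\dagger(S)$, generic for $u$, such that the negative objects above and the images under $T$ of the positive ones are all $\sigma$-stable. If $\varpi_*Q'$ is $\sigma$-stable, then $Q'$ is $\tilde\sigma$-stable. If $P\not\cong\tau P$ is $\sigma$-stable, then $\varpi^*P$ is polystable with scalar endomorphisms, hence $\tilde\sigma$-stable.

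We need two results on moduli spaces. For a primitive class on $S$ and a generic point of $\Stab^\dagger(S)$, the stable objects have a proper moduli space \cite{Nu}. For a primitive isotropic class on $\tS$ and a generic point of $\Stab^\dagger(\tS)$, the stable objects form a K3 surface, and the twisted universal family is a derived equivalence \cite[\S7]{BM}. In particular, no object whose class is a higher multiple is stable, since it would be orthogonal to all points of that K3 surface. Applied to $\varpi^*\Pi_+L$, this shows that $\varpi^*u$, and hence $u$, is primitive.

\begin{lem}\label{L:connected}
Let $P\not\cong\tau P$ be $\sigma$-stable of class $u$. Then $P$ and $\tau P$ are fibers of one family of $\sigma$-stable objects over a curve.
\end{lem}

\begin{proof}
We have $\Ext^2(P,P)=0$ and $\ext^1(P,P)=1$, so the moduli space is smooth of dimension one at $P$. Let $C$ be the normalization of the irreducible component through $P$. It is a projective curve carrying a family $\cP$. Let $J\in\DCoh(S)$ be the pushforward of $\cP$.

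Suppose $\tau P$ is not a fiber. If $\cP_t\not\cong P$, then stability and $\chi(u,u)=0$ give $\Ext^*(P\oplus\tau P,\cP_t)=0$. So the relative $\RHom$ from $P$ to $\cP$ is a torsion complex on $C$. Its only nonzero fiber has cohomology in degrees $0$ and $1$, so it is a nonzero torsion sheaf placed in degree $1$. Thus $\chi(P,J)<0$.

For $\tau P$ the fiber has cohomology in degrees $1$ and $2$, so $\chi(\tau P,J)>0$. This is impossible, because $P$ and $\tau P$ have the same numerical class.
\end{proof}

\subsection{Proof of Proposition~\ref{P:main}}

Call an object $G$ \emph{$r$-good for $\cU$} if it satisfies \eqref{E:unobstructed} and some object of $\cU$ has a filtration $(A^{\oplus r},G,B^{\oplus r})$. Define the same notion for $\cV$. A direct sum of two $1$-good objects is $2$-good. By Lemmas~\ref{L:open} and~\ref{L:interpolate}, if one fiber of a family over a curve is $r$-good, then so is the general fiber.

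By \eqref{E:vanish} and Lemma~\ref{L:filtration}, $F_+$ is $1$-good for $\cU$ and $F_-$ is $1$-good for $\cV$. Put $e=1$ in case (i) and $e=2$ otherwise. We will show that, for both $\cU$ and $\cV$, some object $\varpi_*(Q_1\oplus\dots\oplus Q_e)$ is $2$-good, where the $Q_i$ are stable of class $\varpi^*u$.

\step{The entries of \eqref{E:table} not involving $Q$:}

Such an entry is $\Psi(G)$, where $\Psi$ is the identity or $T^{-1}$, and $G$ is a sum of $e$ objects as in Lemma~\ref{L:connected}. Take a curve in the product of their parameter curves. This gives a family $\cE$ of sums of $e$ stable objects that has both $G$ and $\tau G$ as fibers.

One of $G$ and $\tau G$ lies in $\cO_S^\perp$, and the other lies in $\omega_S^\perp$. So the general fiber $\cE_t$ lies in $\cN^\perp$, and $\Psi$ fixes $\cE_t$ and $\tau\cE_t$. Both families $\Psi(\cE)$ and $\Psi(\tau\cE)$ have the $1$-good fiber $\Psi(G)$. Hence
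\[
\cE_t\oplus\tau\cE_t=\varpi_*\varpi^*\cE_t
\]
is $2$-good for general $t$. For general $t$ no stable summand of $\cE_t$ is $\tau$-invariant. So $\varpi^*\cE_t$ is a sum of $e$ objects that are $\tilde\sigma$-stable of class $\varpi^*u$ and orthogonal to $\cO_{\tS}$. Fix such a $t$ for each entry.

\step{The entries involving $Q$:}

Such an entry is $\Psi(\varpi_*Q')$, where $\Psi$ is $\Pi_-$ or $\Pi_+T^{-1}$, and $Q'$ is $\tilde\sigma$-stable of class $\varpi^*u$. In every case we have now named finitely many $\tilde\sigma$-stable objects. They stay stable for a nearby generic stability condition, so they are points of one K3 surface $M$.

Each row of \eqref{E:table} has an entry of the first kind, so some point of $M$ is orthogonal to $\cO_{\tS}$. Join it to $Q'$ by a curve. For a general point $Q'_t$ of this curve, $\varpi_*Q'_t$ lies in $\cN^\perp$ and is fixed by $\Psi$. So it is $1$-good, and $\varpi_*(Q'_t\oplus Q'_t)$ is $2$-good.

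\step{The contradiction:}

We have found two points of the irreducible variety $M^e$ whose associated objects are $2$-good for $\cU$ and for $\cV$ respectively. Joining them by a curve gives one object $G$ that is $2$-good for both. Apply Lemma~\ref{L:interpolate} to the constant family $G$ over the affine line. It gives a family with one fiber in $\cU$ and another in $\cV$, all of whose fibers have class $2[K_+]\ne0$. By Lemma~\ref{L:open}, the general fiber lies in $\cU\cap\cV=0$. This contradiction proves the proposition. \qed

\section{The truncated quantum differential equation}

We recall the definitions from \cite{HL}. For a curve class $d$, the operator $T_d$ on $H^*_{\mathrm{alg}}(X)_\bC$ is defined by $(T_dx,y)=\langle x,y\rangle_{0,2,d}$, where $(\,,)$ is the Poincar\'e pairing. The truncated equation is
\begin{gather}
t\,\frac{d\zeta}{dt}+\frac1zE_\psi(t)\zeta=0,\label{E:qde}\\
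E_\psi(t)=c_1(X)\cup(-)+\sum_{(c_1(X)-\omega)\cdot d>0}(c_1(X)\cdot d)\,t^{c_1(X)\cdot d}e^{-\psi\cdot d}\,T_d ,\notag
\end{gather}
where $d$ runs over effective classes contracted to $Y$.

Proposal~III asks for a fundamental solution $\Phi_t$ and a quasi-convergent path with $Z_t=\int_X\Phi_t$ that satisfy a spanning condition. Let $r$ be the real part of any eigenvalue of $-E_\psi(1)/z$. The condition is that the classes with $\ln\|\Phi_t\|\le rt+o(t)$ are spanned by eventually semistable objects with $\liminf|Z_t|/\|\Phi_t\|>0$. We use only the following consequence, which is insensitive to rescaling by powers of $t$:
\begin{enumerate}
\item[($*$)] For each such $r$, some limit semistable $G$ has $\ln|Z_t(G)|=rt+o(t)$.
\end{enumerate}

\subsection{The example}

Let $R$ be the blowup of a del Pezzo surface of degree one at the base point of its anticanonical pencil. Let $e$ be the exceptional curve and $f=-K_R$, so that $f^2=0$, $f\cdot e=1$ and $e^2=-1$. The Bertini involution lifts to an involution $\iota$ of $R$. It fixes $V=\langle1,f,e,\pt\rangle\subset H^*(R;\bC)$ and acts by $-1$ on the eight-dimensional orthogonal complement.

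Let $A$ be an abelian variety of dimension $n-2$, and let $a\in A$ have order two. Put
\[
X=(R\times A)/\big((x,y)\sim(\iota x,y+a)\big),\qquad\pi:X\to Y=A/\langle a\rangle .
\]
Then $H^*_{\mathrm{alg}}(X)_\bC=V\otimes H^*_{\mathrm{alg}}(Y)_\bC$. Every genus zero stable map to $X$ lies in a fiber of $\pi$, so the equations for $X\to Y$ and $X\to\pt$ agree. On the \'etale cover $R\times A$, the moduli spaces of such maps and their virtual classes are those of $R$ multiplied by $A$. Hence $E_\psi(t)=E^R_\psi(t)\otimes1$, where $E^R_\psi(t)$ is the truncated operator of $R$ for the class $\psi|_R$, restricted to $V$.

\begin{prop}\label{P:three}
The decomposition of any quasi-convergent path in $\Stab(X)$ has at most three factors.
\end{prop}

\begin{proof}
Let $\cC_1,\dots,\cC_r$ be the factors. The connected groups $A$, acting by translation, and $\Pic^0(Y)$, acting by tensor product, fix every numerical stability condition \cite[Thm.~3.5.1]{Po}. So they preserve limit HN filtrations.

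Let $\cD$ be the category of complexes supported set-theoretically on $\pi^{-1}(0)\cong R$. Its objects are fixed by $\Pic^0(Y)$, and hence so are their limit HN factors. A sheaf fixed by $\Pic^0(Y)$ is supported on finitely many fibers. Otherwise, pull it back to a smooth projective curve in its support that is not contracted by $\pi$, and take the determinant modulo torsion to get a contradiction. So the limit HN filtration of an object of $\cD$ splits according to fibers, and the part away from $0$ is trivial. Thus $\cD$ is closed under taking limit HN factors, and the categories $\cD_i=\cC_i\cap\cD$ decompose it.

Each $\cD_i$ is nonzero. If not, translation by $A$ shows that the projection onto $\cC_i$ kills every skyscraper sheaf. This projection is a Fourier--Mukai functor \cite{Ku}, so it would be zero.

The numerical classes of objects of $\cD$ span the four-dimensional space $V\otimes\pt$. The $\cD_i$ span independent subspaces, which are nonzero because each $\cD_i$ contains a limit semistable object $G_i$.

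Suppose $r\ge4$. Then each of these subspaces is a line. So for any limit semistable $G\in\cD_i$, the ratio $Z_t(G)/Z_t(G_i)$ is a real constant, and the phase difference converges to an integer. The limit HN filtrations therefore define a bounded $t$-structure on $\cD_i$. Its heart consists of $0$ and the limit semistable objects for which this integer is zero. Their classes are lattice points on the open ray through $[G_i]$, so the heart has finite length. Its simple objects form a basis of $K_0(\cD_i)$.

Translation by $a$ preserves these hearts, and acts on $\pi^{-1}(0)$ as $\iota$. By d\'evissage, $K_0(\cD)=K_0(R)$. So $\iota$ permutes a basis of $K_0(R)$, and its trace is nonnegative. But its trace is $4-8=-4$.
\end{proof}

\subsection{The spectrum of the truncated operator}

\begin{prop}\label{P:simple}
If $\omega$ is sufficiently small and $e^{-\psi\cdot f}$ is transcendental, then $E^R_\psi(1)$ has four distinct eigenvalues on $V$, and each eigenvector $s$ has $(s,1)\ne0$.
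\end{prop}

\begin{proof}
An effective class $\gamma$ on $R$ has projection $\gamma_{km}=mf+ke$ to $V$, where $k=f\cdot\gamma\ge0$ and $m=(f+e)\cdot\gamma\ge0$. For $k\ge1$, let $N_\gamma$ be the genus zero Gromov--Witten invariant with $k-1$ point insertions. Let $a_{km}$ be the finite sum of the $N_\gamma$ with projection $\gamma_{km}$.

All $N_\gamma$ are nonnegative \cite[\S4]{GP}, and $\sum_mN_{e+mf}\,q^m=\prod_{j\ge1}(1-q^j)^{-12}$ \cite{BL}. So $a_{1m}>0$ for all $m\ge0$. The fiber of a conic bundle on $R$ has $k=2$ and $N_\gamma=1$, so some $a_{2m}$ is positive. Only multiples of $e$ have $m=0$, so $a_{10}=1$ and $a_{20}=a_{30}=0$.

Write $x\otimes y$ for the operator $w\mapsto(y,w)x$. Consider the symmetric operator over $\bQ[[q]]$ given by
\begin{multline*}
E_\infty=f\cup(-)+\sum_mq^m\Big(a_{1m}\,\gamma_{1m}\otimes\gamma_{1m}\\
+2a_{2m}(\gamma_{2m}\otimes1+1\otimes\gamma_{2m})+3a_{3m}\,1\otimes1\Big).
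\end{multline*}
Let $E_\kappa$ be obtained by keeping only the terms with $m<\kappa k$. The cutoff in \eqref{E:qde} is this one, with $\kappa=(1-\omega\cdot e)/(\omega\cdot f)$, and $\kappa\to\infty$ as $\omega\to0$. By homogeneity, a rescaling of the graded pieces of $V$ conjugates $E^R_\psi(1)$ to $e^{-\psi\cdot e}E_\kappa$, evaluated at $q=e^{-\psi\cdot f}$.

At $q=0$, both $E_\kappa$ and $E_\infty$ send $1\mapsto f\mapsto e\mapsto\pt-e$. So $1$ is a cyclic vector over $\bQ((q))$, and also for $E_\kappa$ at every transcendental $q$. By symmetry, no eigenvector is then orthogonal to $1$. It remains to show that for large $\kappa$ the discriminant of $E_\kappa$, which lies in $\bQ[q]$, is nonzero. We work over the field of Puiseux series, with valuation $\val$.

\step{Claim 1: If $E_\infty s=\lambda s$ and $s\ne0$, then $(s,f)$ and $(s,e)$ are not both zero.}

Otherwise $s=s_0\cdot1+s_4\cdot\pt$, with $s_4=(s,1)\ne0$. Then
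\[
0=\lambda(s,f)=(E_\infty s,f)=4s_4\sum_ma_{2m}q^m ,
\]
which is false.

\step{Claim 2: For large $\kappa$, the polynomial $p_\kappa(x)=\det(x-E_\kappa)$ has distinct roots.}

Put $M=\lceil\kappa\rceil$. The terms omitted for $k\ge2$ have $m\ge2M-1$, so
\[
\Delta:=E_\infty-E_\kappa=\sum_{m\ge M}a_{1m}q^m\gamma_{1m}\otimes\gamma_{1m}+O(q^{2M-1}).
\]
Let $\lambda$ be an eigenvalue of $E_\infty$ of multiplicity $r$, with eigenvector $s$. Then $\val\lambda\ge0$. As $E_\infty$ is symmetric and has a cyclic vector, the adjugate of $\lambda-E_\infty$ is $c\,s\otimes s$ for some $c\ne0$. Expanding the determinant in $\Delta$ gives
\[
p_\kappa(\lambda)=c\sum_{m\ge M}a_{1m}q^m\big(m(s,f)+(s,e)\big)^2+O(q^{2M-1}).
\]
By Claim 1, $\val(m(s,f)+(s,e))$ is a finite constant for large $m$. So $\val p_\kappa(\lambda)=M+O(1)$ as $M\to\infty$.

Write $p_\kappa(\lambda+x)=\sum_jb_jx^j$. Since $\Delta=O(q^M)$, for large $M$ we have
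\[
\val b_0=M+O(1),\qquad\val b_j\ge M\ \ (0<j<r),\qquad\val b_r=O(1),
\]
and all $\val b_j\ge0$. So the segment from $(0,\val b_0)$ to $(r,\val b_r)$ is an edge of the Newton polygon, and no other point $(j,\val b_j)$ lies on it. It gives $r$ roots $\lambda+x$ with $\val x=M/r+O(1)$. The leading terms of these $x$ are those of the $r$ distinct $r$-th roots of $-b_0/b_r$. For large $M$, the roots attached to different $\lambda$ are also distinct. This accounts for all four roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:proposal}]
By Proposition~\ref{P:simple}, $-E^R_\psi(1)/z$ has distinct eigenvalues $u_1,\dots,u_4$, with eigenvectors $s_j$. If $z$ avoids finitely many real lines, the $u_j$ have distinct real parts and distinct imaginary parts.

Let $\mu=\frac12\deg-1$ on $V$. As in \cite{HL}, the substitution $\tilde\zeta=t^\mu\zeta$ turns the equation for $R$ into $\tilde\zeta'=(-E^R_\psi(1)/z+\mu/t)\tilde\zeta$. Its leading matrix has distinct eigenvalues. So by \cite[\S12]{Wa} there is a basis of solutions $\zeta_j$ with
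\[
\int_R\zeta_j(t)=t^{\rho_j}e^{u_jt}\big((s_j,1)+o(1)\big)
\]
for some constants $\rho_j$, and $(s_j,1)\ne0$. Every solution of \eqref{E:qde} for $X$ has the form $\sum_j\zeta_j\otimes w_j$ with constant $w_j$. Thus, for any fundamental solution, each $Z_t(G)$ is a constant linear combination of these four functions.

Suppose a path satisfies ($*$). Then for each $j$ there is a limit semistable $G_j$ with $Z_t(G_j)\sim c_jt^{\rho_j}e^{u_jt}$ and $c_j\ne0$. The phase of $G_j$ is $\Im(u_j)t/\pi+o(t)$, so the four objects lie in four different factors. This contradicts Proposition~\ref{P:three}.
\end{proof}

\end{document}
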